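\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dt}{D_\tau}
\newcommand{\Dd}{D_\tau^\dagger}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SN}{\mathcal{S}^N}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{The global existence problem for the isothermal compressible Euler
equations with positive density and finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth solutions of the isothermal Euler equations are shown to exist for all
positive time, in every dimension and without symmetry, whenever the initial
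density has bounded logarithmic derivatives and the initial velocity is
expansive and sufficiently fast. This is the endpoint $\gamma=1$ of the theorem
of Serre and Grassin. Finite mass is allowed. If the second moment is finite,
the density converges in $L^1$ to a universal Gaussian, although the Gaussian
affine motions are themselves unstable. Expansion gives no time-integrable
factor when $\gamma=1$. We use instead a weighted energy method whose weight
solves a backward parabolic equation driven by the flow, and we pay for the
errors with the dissipation of the Fisher information of the weight.
\end{abstract}

\section{Introduction}
This article concerns the compressible Euler equations for a gas which fills
$\R^d$, $d\ge1$,
\begin{align}
\rho(\partial_tu+u\cdot\nabla u)+\nabla p&=0,\label{E:MOM}\\
\partial_t\rho+\dv(\rho u)&=0,\label{E:MASS}
\end{align}
closed by the isothermal equation of state
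\begin{equation}\label{E:EOS}
p=c^2\rho .
\end{equation}
The unknowns are the velocity $u$ and the density $\rho>0$, and the constant
$c>0$ is the speed of sound. This is the case $\gamma=1$ of the polytropic law
$p=c^2\rho^\gamma$.

Let $C_b^\infty$ denote the smooth functions which are bounded together with
all their derivatives. We ask that the initial data satisfy
\begin{equation}\label{E:H1}
\nabla\log\rho_0\in C_b^\infty,\qquad \nabla u_0\in C_b^\infty,
\end{equation}
and that $u_0$ be expansive, in the sense that for some $\mu>0$
\begin{equation}\label{E:H2}
\operatorname{dist}\big(\operatorname{Spec}\nabla u_0(x),(-\infty,0]\big)\ge\mu
\qquad\text{for all }x\in\R^d .
\end{equation}
With $\jap{x}=(1+|x|^2)^{1/2}$, condition \eqref{E:H1} admits the densities
$\jap{x}^{-k}$ and $e^{-\jap{x}^\beta}$, $0<\beta\le1$, their products with
$e^f$ for any $f\in C_b^\infty$, and finite sums of these. The gas may thus have
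finite mass and approach vacuum at infinity.

Our goal is to show that all such data launch global smooth solutions once $c$
is small, or equivalently once the expansion is fast, and to describe these
solutions for large time. To our knowledge, no open set of finite mass data was
known to give global smooth solutions of \eqref{E:MOM}--\eqref{E:EOS} when
$d\ge2$.

We first review earlier work. Local existence follows from the theory of
symmetric hyperbolic systems \cite{Kato,Majda}, and singularities form for large
classes of data \cite{Lax,Sid85}; see \cite{ASY} for recent small-data results
in three dimensions. When $d=1$, the analysis of Lax \cite{Lax} excludes
singularities if both Riemann invariants $u_0\pm c\log\rho_0$ are nondecreasing,
so that our existence theorem is essentially classical in that case. The
argument has no counterpart for $d\ge2$. There, Serre \cite{Serre} and Grassin
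\cite{Grassin} obtained global smooth solutions for $\gamma>1$, the latter under
\eqref{E:H2} and the smallness of the sound speed in a Sobolev space.

A second family of global solutions is built on the affine motions of
Ovsyannikov \cite{Ovs}, Dyson \cite{Dyson} and Sideris \cite{Sid17}. Their
stability in the presence of a vacuum boundary was proved by Had\v zi\'c--Jang
\cite{HJ} and Shkoller--Sideris \cite{SS}, with variable entropy by
Rickard--Had\v zi\'c--Jang \cite{RHJ}, and with positive density and unbounded
entropy, in spherical symmetry, by Rickard \cite{Rickard}. See \cite{PHJ,DHL}
for further developments. Rickard \cite{RickardDyson} also perturbed Dyson's
Gaussian solutions of an ideal gas, whose temperature is uniform in space but
decays in time. In all of these works the sound speed decays as the gas
expands, and this is what fails for \eqref{E:EOS}.

For $\gamma=1$, Carles--Carrapatoso--Hillairet \cite{CCH} discovered that the
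large time behaviour is rigid. The rescaled density of a global solution with
natural energy bounds converges weakly to a Gaussian which does not depend on
the data. For the Euler equations the existence of such a solution is a
hypothesis in \cite{CCH}. We supply a large class of smooth solutions, and for
them we obtain strong convergence with a rate.

Finally, as we recall below, \eqref{E:MOM}--\eqref{E:EOS} is equivalent to the
isothermal Euler system with friction. Global smooth solutions of that system
near a positive constant density are well known \cite{STW,CG}, and Peng
\cite{Peng} allowed large data when the friction is large. These results
concern densities bounded away from zero, and therefore infinite mass. Our
Theorem \ref{T:SMALL} requires no bound on $\log\rho_0$ and no decay of its
derivatives.

\subsection{Expanding Coordinates}
As in \cite{HJ,Rickard}, we pass to the frame of an affine motion $a(t)$ and use
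the time $\tau$ given by $d\tau/dt=1/a$. We choose the free motion $a(t)=1+t$
and set
\begin{equation}\label{E:FRAME}
x=c(1+t)y,\quad \tau=\log(1+t),\quad
u=\frac{x}{1+t}+c\,v(\tau,y),\quad \rho=\frac{e^{h(\tau,y)}}{(1+t)^{d}} .
\end{equation}
Then $(1+t)(\partial_t+u\cdot\nabla_x)=\Dt:=\partial_\tau+v\cdot\nabla_y$, and
\eqref{E:MOM}--\eqref{E:EOS} becomes
\begin{equation}\label{E:DAMPED}
\Dt h+\dv v=0,\qquad \Dt v+v+\nabla h=0 .
\end{equation}
The expansion has turned into friction. For $\gamma>1$ the same substitution
puts the factor $e^{-d(\gamma-1)\tau}$ in front of the pressure, and
time-integrable factors of this kind close the estimates in \cite{Rickard}. The
system \eqref{E:DAMPED} is autonomous and has no such factor.

\subsection{Isothermal Affine Motion}
The system \eqref{E:MOM}--\eqref{E:EOS} has the exact Gaussian solutions
\cite{Dyson,CCH}
\begin{equation}\label{E:DYSON}
\bar\rho=a^{-d}e^{-|x|^2/(2a^2)},\qquad \bar u=\frac{\dot a}{a}\,x,\qquad
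\ddot a=\frac{c^2}{a},\qquad a(0)>0,
\end{equation}
for which $a(t)\sim ct\sqrt{2\log t}$. It is natural to look for global
solutions by perturbing them. Theorem \ref{T:UNSTABLE} shows that they are
unstable, because sound waves which run down the Gaussian tail are amplified
until they break. Note that $\nabla\log\bar\rho$ is unbounded, so
\eqref{E:DYSON} violates \eqref{E:H1}.

\section{Formulation and Main Global Existence Result}
\subsection{The $(z,M)$ Equations}
Both $h$ and $v$ may grow linearly in $y$, so we work with their gradients
\[
z=\nabla h,\qquad M=\nabla v,\quad M_{ji}=\partial_iv_j,\qquad U=(z,M).
\]
In the original variables
\begin{equation}\label{E:BACK}
z=c(1+t)\nabla_x\log\rho,\qquad M=(1+t)\nabla_xu-I .
\end{equation}
Repeated indices are summed, and $(\dv M)_i=\partial_jM_{ji}=\partial_i\dv v$.
The matrix $\nabla z$ is symmetric. Differentiating \eqref{E:DAMPED} gives
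\begin{equation}\label{E:ZM}
\Dt z+\dv M=-M^Tz,\qquad \Dt M+M+\nabla z=-M^2 .
\end{equation}

\subsection{Notation}
Integrals are over $\R^d$ unless indicated otherwise. Constants implied by
$\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d$, except in Section
\ref{S:UNSTABLE}. For a weight $\omega>0$ we write
$\|f\|_\omega^2=\int\omega|f|^2$. We set $\Dd f=\partial_\tau f+\dv(fv)$, acting
componentwise on vectors, so that
\begin{equation}\label{E:LEIBNIZ}
\Dd(fg)=g\,\Dd f+f\,\Dt g,\qquad
\frac{d}{d\tau}\int fg=\int\big(g\,\Dd f+f\,\Dt g\big).
\end{equation}
For $0<\delta\le1$ let
\[
W_\delta(y)=c_d\,\delta^d\jap{\delta y}^{-d-2},\qquad \int W_\delta=1 .
\]
A \emph{particle path} is a solution of $Y'=v(\tau,Y)$. We have
$|\nabla W_\delta|\lesssim\delta W_\delta$ and
$|y||\nabla W_\delta|\lesssim W_\delta$. Hence $W=W_\delta(y-Y(\tau))$
satisfies
\begin{equation}\label{E:W}
|\nabla W|\lesssim\delta W,\qquad
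|\Dd W|=\big|(v-v(\tau,Y))\cdot\nabla W+W\dv v\big|\lesssim\|M\|_{L^\infty}W .
\end{equation}

A smooth solution of \eqref{E:DAMPED} on $[0,T)\times\R^d$ is called
\emph{regular} if $U$ and all its spatial derivatives are bounded on
$[0,T']\times\R^d$ for each $T'<T$.

\subsection{High-order Norm}
Fix
\[
m=\lfloor d/2\rfloor+2,\qquad N=2m,\qquad\text{so that } N-1>m+d/2 .
\]
With $\|U\|_{W^{m,\infty}}=\max_{j\le m}\|\nabla^jU\|_{L^\infty}$, define
\[
\mathcal S^k(\tau)=\sup_{y_0\in\R^d}\|U(\tau)\|_{H^k(B_1(y_0))},\qquad
\Lambda(\tau)=\sup_{0\le\tau'\le\tau}\|U(\tau')\|_{W^{m,\infty}} .
\]
Then $\|U\|_{W^{m,\infty}}\lesssim\SN$. For a regular solution $\Lambda$ is
continuous, because $\Dt\nabla^jU$ is bounded on compact time intervals.

\subsection{Main Theorem}
\textbf{Local Well-Posedness.} The following is proved in Appendix
\ref{A:LWP}.

\begin{theorem}\label{T:LWP}
If $U(0)\in C_b^\infty$, then \eqref{E:DAMPED} has a maximal regular solution on
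an interval $[0,T^*)$, and it is unique among $C^1$ solutions. If
$T^*<\infty$, then $\Lambda$ is unbounded on $[0,T^*)$.
\end{theorem}

\noindent\textbf{A priori assumption.} The energy estimates will be carried out
on an interval $[0,\tau_1]$ on which
\begin{equation}\label{E:APRIORI}
\Lambda(\tau_1)\le\delta^{2N},\qquad 0<\delta\le\delta_0 ,
\end{equation}
where $\delta_0=\delta_0(d)$ is small. They yield the following result for the
system with friction.

\begin{theorem}\label{T:SMALL}
There are $\epsilon_0,C>0$, depending only on $d$, such that if
$U(0)\in C_b^\infty$ and $\SN(0)\le\epsilon_0$, then the solution of
\eqref{E:DAMPED} is global and $\Lambda(\tau)\le C\SN(0)$ for all $\tau\ge0$.
\end{theorem}

From it we deduce our main theorem.

\begin{theorem}\label{T:MAIN}
Let $d\ge1$ and let $(\rho_0,u_0)$ satisfy \eqref{E:H1}--\eqref{E:H2}. There are
$c_0,C>0$, depending only on $d$, $\mu$ and
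$\|(\nabla\log\rho_0,\nabla u_0)\|_{W^{N,\infty}}$, such that for $0<c\le c_0$
the system \eqref{E:MOM}--\eqref{E:EOS} has a smooth solution on
$[0,\infty)\times\R^d$ with these data. It is unique among $C^1$ solutions with
positive density, and
\begin{equation}\label{E:GLOBAL}
\|\nabla u(t)\|_{L^\infty}+c\,\|\nabla\log\rho(t)\|_{L^\infty}\le\frac{C}{1+t}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T:ASYMPT}
In Theorem \ref{T:MAIN} suppose also that $\int\jap{x}^2\rho_0<\infty$, and let
$\ell(t)=c(1+t)\sqrt{2\log(1+t)}$. For each $\nu<\frac12$ there is a constant
$C_\nu$, depending on the solution, such that
\[
\Big\|\rho(t)-\frac{\int\rho_0}{(2\pi\ell(t)^2)^{d/2}}\,
e^{-|x|^2/(2\ell(t)^2)}\Big\|_{L^1}\le\frac{C_\nu}{(\log t)^{\nu}},
\qquad t\ge2 .
\]
\end{theorem}

The last result shows that $\nabla\log\rho_0$ cannot be allowed to grow linearly
in Theorem \ref{T:MAIN}.

\begin{theorem}\label{T:UNSTABLE}
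Let $c>0$, let $(\bar\rho,\bar u)$ be any solution \eqref{E:DYSON}, and let
$\mathcal I$ be a nonempty open interval contained in
$(a(0)\dot a(0)/c,\infty)$. For every $k\ge1$ and $\epsilon>0$ there is
$f\in C_c^\infty(\mathcal I)$ with $\|f\|_{C^k}\le\epsilon$ such that the data
\[
\rho_0=\bar\rho(0,x)\,e^{f(x_1)},\qquad u_0=\bar u(0,x)+cf(x_1)e_1
\]
have no $C^1$ solution with positive density on $[0,\infty)\times\R^d$.
\end{theorem}

\begin{remark}[Scaling]
After rescaling time, Theorem \ref{T:MAIN} says that for any fixed $c$ the data
$(\rho_0,\lambda u_0)$ give a global solution for all large $\lambda$. Likewise,
if the friction $v$ in \eqref{E:DAMPED} is replaced by $\lambda v$, the
substitution $(\tau,y)\mapsto(\lambda\tau,\lambda y)$ and Theorem \ref{T:SMALL}
give a global solution for any data with $U(0)\in C_b^\infty$ and all large
$\lambda$.
\end{remark}

\begin{remark}[The rate]
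No exponent $\nu>\frac12$ is possible in general. Adding a constant $u_*\ne0$ to
$u_0$ translates $\rho(t)$ by $tu_*$, and this translation changes the Gaussian
by an amount of order $(\log t)^{-1/2}$ in $L^1$.
\end{remark}

Let us describe the method. Formally, friction enforces $M\approx-\nabla z$, and
the next correction leads to
\begin{equation}\label{E:FORMAL}
\Dt z\approx z\cdot\nabla z+A:\nabla^2z,\qquad A=I-z\otimes z .
\end{equation}
This equation has a maximum principle, but \eqref{E:ZM} does not come with one.
Moreover $z$ need not decay, as the solutions $h=\xi\cdot y+|\xi|^2\tau$,
$v=-\xi$ show. An error which is merely small per unit time is therefore
useless.

From \cite{Rickard} we take the idea of an energy method in the expanding frame.
In both papers the weight is not the density. In \cite{Rickard} it is the exponential of the entropy. Here it is a
probability density $\omega$ which solves the adjoint of \eqref{E:FORMAL}
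backward in time. Testing against an adjoint solution to obtain gradient bounds
is due to Evans \cite{Evans}, for viscous Hamilton--Jacobi equations. The new
step is to carry this over to a hyperbolic system. After a correction of the
energy, every error is bounded by two quantities: the dissipation $\D$ of the
fluid, and the dissipation $J$ of the Fisher information of $\omega$. The time
integral of each is controlled by that of the other, with a small constant in
one direction. This controls averages of $|U|^2$ over regions of size
$1/\delta$, and a high-order estimate at the same scale converts averages into
pointwise bounds.

Section \ref{S:ENERGY} contains the energy estimates. Theorems \ref{T:SMALL} and
\ref{T:MAIN} are proved in Section \ref{S:PROOF}, Theorem \ref{T:ASYMPT} in
Section \ref{S:ASYMPT} and Theorem \ref{T:UNSTABLE} in Section
\ref{S:UNSTABLE}.

\section{Energy Estimates}\label{S:ENERGY}
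\subsection{Differentiated Equation}
For a multi-index $\alpha$ write $z^\alpha=\partial^\alpha z$ and
$M^\alpha=\partial^\alpha M$. Since
$\partial_k\Dt=\Dt\partial_k+M_{jk}\partial_j$, a regular solution satisfies
\begin{equation}\label{E:DIFF}
\Dt z^\alpha+\dv M^\alpha=R_1^\alpha,\qquad
\Dt M^\alpha+M^\alpha+\nabla z^\alpha=R_2^\alpha .
\end{equation}
Each entry of $R^\alpha=(R_1^\alpha,R_2^\alpha)$ is a linear combination of
products of an entry of $\partial^\beta M$ and an entry of
$\partial^{\beta'}U$, with $|\beta|+|\beta'|=|\alpha|$. Estimating the factor of
lower order in $L^\infty$, we get
\begin{equation}\label{E:REM}
|R^\alpha|\le C_k\|U\|_{W^{\lfloor k/2\rfloor,\infty}}\sum_{j=1}^k|\nabla^jU|
\qquad\text{for }1\le|\alpha|\le k .
\end{equation}

\subsection{Energy Identity}
Multiplying \eqref{E:DIFF} by $(z^\alpha,M^\alpha)$ gives
\begin{equation}\label{E:SYM}
\tfrac12\Dt\big(|z^\alpha|^2+|M^\alpha|^2\big)+\dv(M^\alpha z^\alpha)
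+|M^\alpha|^2=z^\alpha\cdot R_1^\alpha+M^\alpha:R_2^\alpha .
\end{equation}
If $W=W_1(y-Y(\tau))$ for a particle path $Y$, then \eqref{E:W}, \eqref{E:REM}
and \eqref{E:SYM} give, with no smallness assumption,
\begin{equation}\label{E:CRUDE}
\frac{d}{d\tau}\sum_{j=i}^k\|\nabla^jU\|_W^2\le
C_k\big(1+\|U\|_{W^{\lfloor k/2\rfloor,\infty}}\big)
\sum_{j=i}^k\|\nabla^jU\|_W^2,\qquad i\in\{0,1\}.
\end{equation}

To see dissipation of $\nabla z^\alpha$ we add the usual cross term of
Shizuta--Kawashima \cite{SK}. By \eqref{E:DIFF} for $\alpha$ and $\alpha+e_j$,
\begin{multline}\label{E:CROSS}
\Dt(M^\alpha:\nabla z^\alpha)+\dv(M^\alpha\dv M^\alpha)+M^\alpha:\nabla z^\alpha
+|\nabla z^\alpha|^2-|\dv M^\alpha|^2\\
=R_2^\alpha:\nabla z^\alpha+M^\alpha_{ji}\,(R_1^{\alpha+e_j})_i .
\end{multline}
Put $\kappa=\frac1{2d}$ and define
\begin{align*}
\G_\alpha^2&=|M^\alpha|^2+|\nabla z^\alpha|^2+|\nabla M^\alpha|^2,\\
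E_\alpha&=\tfrac12|z^\alpha|^2+\tfrac12\G_\alpha^2
 +\kappa\,M^\alpha:\nabla z^\alpha,\\
\Phi_\alpha&=\partial_kM^\alpha\,\partial_kz^\alpha+\kappa\,M^\alpha\dv M^\alpha,\\
\mathcal H_\alpha&=|M^\alpha|^2+|\nabla M^\alpha|^2
 +\kappa\big(M^\alpha:\nabla z^\alpha+|\nabla z^\alpha|^2-|\dv M^\alpha|^2\big).
\end{align*}
Since $|\dv M^\alpha|^2\le d\,|\nabla M^\alpha|^2$ and $\kappa\le\frac12$,
\begin{equation}\label{E:COERCIVE}
E_\alpha\approx|z^\alpha|^2+\G_\alpha^2,\qquad
|\Phi_\alpha|\lesssim\G_\alpha^2,\qquad
\mathcal H_\alpha\ge\tfrac\kappa2\G_\alpha^2 .
\end{equation}
Adding \eqref{E:SYM} for $\alpha$ and for all $\alpha+e_k$ to $\kappa$ times
\eqref{E:CROSS}, we obtain
\begin{equation}\label{E:IDENTITY}
\Dt E_\alpha+\dv(M^\alpha z^\alpha+\Phi_\alpha)+\mathcal H_\alpha
=z^\alpha\cdot R_1^\alpha
+O\Big(\G_\alpha\Big(|R_2^\alpha|+\sum_k|R^{\alpha+e_k}|\Big)\Big).
\end{equation}

For the rest of this section we assume \eqref{E:APRIORI}, and we write
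$\Lambda=\Lambda(\tau_1)$ and $\epsilon=\SN(0)$. We stress that no implied
constant depends on $\delta$ or $\tau_1$.

The case $\alpha=0$ is the delicate one. We drop the index $0$ and set
\[
\phi=\tfrac12|z|^2,\qquad q=Mz .
\]
From the definitions and \eqref{E:ZM},
\begin{equation}\label{E:POINTWISE}
|U|+\G\lesssim\Lambda,\qquad |\nabla U|+|\Dt z|\lesssim\G,\qquad
|q|+|\nabla q|\lesssim\Lambda\G,\qquad |E-\phi|\lesssim\G^2 .
\end{equation}
We have $z\cdot R_1^0=-z\cdot q$ and $R_2^0=-M^2$. Together with \eqref{E:REM}
for $k=1$, this turns \eqref{E:IDENTITY} into
\begin{equation}\label{E:ZERO}
\Dt E+\dv(q+\Phi)+z\cdot q+\mathcal H=O(\Lambda\G^2).
\end{equation}
The terms containing $q$ are only linear in $\G$. To treat them we use the
equation
\begin{equation}\label{E:Q}
\Dt q+q+\nabla\phi=M\,\Dt z-M^2z=O(\G^2),
\end{equation}
which follows from \eqref{E:ZM} and $(\nabla z)z=\nabla\phi$.

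\subsection{High-order Estimate}
Define
\[
\mathcal A=\sup_{0\le\tau\le\tau_1}\ \sup_{y_0\in\R^d}
\int W_\delta(y-y_0)\,|U(\tau,y)|^2\,dy .
\]

\begin{proposition}\label{P:HIGH}
Under \eqref{E:APRIORI} we have
$\Lambda^2\lesssim\mathcal A+\delta^{-2N}\epsilon^2$.
\end{proposition}

\begin{proof}
Let $Y$ be a particle path, $W=W_\delta(y-Y(\tau))$, and
\[
\mathcal E=\sum_{|\alpha|=N-1}\int WE_\alpha,\qquad
\mathcal K=\sum_{|\alpha|=N-1}\int W\G_\alpha^2 .
\]
Then $\mathcal E\approx\|\nabla^{N-1}U\|_W^2+\|\nabla^NU\|_W^2$ and
$\|\nabla^NU\|_W^2\lesssim\mathcal K$. Integrate \eqref{E:IDENTITY} against $W$,
and use \eqref{E:W}, \eqref{E:COERCIVE} and \eqref{E:REM} with $k=N=2m$:
\[
\frac{d\mathcal E}{d\tau}+\frac\kappa2\mathcal K\lesssim
\delta\,\|\nabla^{N-1}U\|_W\,\mathcal K^{1/2}+\delta\mathcal K
+\Lambda\sum_{j\le N}\|\nabla^jU\|_W^2 .
\]
By Lemma \ref{L:EMBED}(i) the last sum is $O(\mathcal K+\|U\|_W^2)$. We add
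$\delta^2\mathcal E$ to both sides and use Young's inequality and
$\Lambda\le\delta^{2N}$. For small $\delta_0$ this gives
\[
\frac{d\mathcal E}{d\tau}+\delta^2\mathcal E+\frac\kappa4\mathcal K
\le C\delta^2\|\nabla^{N-1}U\|_W^2+C\delta^{2N}\|U\|_W^2 .
\]
By Lemma \ref{L:EMBED}(i) again,
$\delta^2\|\nabla^{N-1}U\|_W^2\le\eta\|\nabla^NU\|_W^2+C_\eta\delta^{2N}\|U\|_W^2$.
Choosing $\eta=\eta(d)$ small, we get
$\mathcal E'+\delta^2\mathcal E\le C\delta^{2N}\mathcal A$. Since
$\mathcal E(0)\lesssim\epsilon^2$ by Lemma \ref{L:EMBED}(iii),
\[
\mathcal E(\tau)\lesssim\epsilon^2+\delta^{2N-2}\mathcal A .
\]
Lemma \ref{L:EMBED}(ii) now yields
$|\nabla^jU(\tau,Y(\tau))|^2\lesssim\mathcal A+\delta^{2-2N}\epsilon^2$ for
$j\le m$. Every point lies on a particle path, and the claim follows.
\end{proof}

\subsection{The Changing Weight}
Fix $y_0\in\R^d$. With $A=I-z\otimes z$ as in \eqref{E:FORMAL}, we define
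$\omega$ on $[0,\tau_1]\times\R^d$ by the terminal value problem
\begin{equation}\label{E:OMEGA}
\Dd\omega+\dv B=0,\qquad B:=A\nabla\omega-z\omega,\qquad
\omega(\tau_1,y)=W_\delta(y-y_0).
\end{equation}

\begin{lemma}\label{L:OMEGA}
Problem \eqref{E:OMEGA} has a smooth positive solution with $\int\omega=1$. On
$[0,\tau_1]\times\R^d$ the function $\log(\jap{y}^{d+2}\omega)$ is bounded
together with all its spatial derivatives.
\end{lemma}

\begin{proof}
Write $\omega=W_\delta(\cdot-y_0)\,g$. Then
\[
\Dt g+A:\nabla^2g+b_1\cdot\nabla g+b_0g=0,\qquad g(\tau_1)=1 .
\]
The coefficients $b_0,b_1$ and their spatial derivatives are bounded, because
$v=O(\jap{y})$, $\nabla v\in C_b^\infty$, and each derivative of
$\log W_\delta$ is $O(\jap{y}^{-1})$. Also $\frac12I\le A\le I$. The flow of $v$
and its inverse have gradients in $C_b^\infty$, uniformly on $[0,\tau_1]$. In
Lagrangian coordinates we therefore have a backward uniformly parabolic equation
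whose coefficients are in $C_b^\infty$ and Lipschitz in time. It has a solution
which is bounded with all its spatial derivatives \cite{Friedman}, and this
solution is bounded below by a positive constant by the maximum principle.
Integrating \eqref{E:OMEGA} shows that $\int\omega$ is constant.
\end{proof}

The bounds in Lemma \ref{L:OMEGA} depend on the solution, on $\delta$ and on
$\tau_1$. We use them only to justify the integrations by parts below. Let
$f=\log\omega$ and
\[
\mathcal I=\int\omega|\nabla f|^2,\qquad J=\int\omega|\nabla^2f|^2,\qquad
\D=\int\omega\,\G^2,\qquad \overline\D=\int_0^{\tau_1}\D\,d\tau .
\]
Thus $\mathcal I$ is the Fisher information of $\omega$. The first inequality in
the next lemma, and the identity for $\mathcal I'$ in the case of the heat
equation, are classical; see \cite{McKean,LV}.

\begin{lemma}\label{L:FISHER}
Under \eqref{E:APRIORI},
\begin{gather}
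\int\omega|\nabla f|^4+\int\frac{|\nabla^2\omega|^2}{\omega}\lesssim J,\qquad
\|\G\nabla f\|_\omega^2\lesssim\Lambda\sqrt{J\D},\label{E:L4}\\
\sup_{[0,\tau_1]}\mathcal I+\int_0^{\tau_1}J\,d\tau\lesssim\delta^2+\overline\D .
\label{E:FISHER}
\end{gather}
\end{lemma}

\begin{proof}
Since $\omega\nabla f=\nabla\omega$,
\[
\int\omega|\nabla f|^4=-\int\omega\dv\big(|\nabla f|^2\nabla f\big)
\lesssim J^{1/2}\Big(\int\omega|\nabla f|^4\Big)^{1/2}.
\]
As $\nabla^2\omega=\omega(\nabla^2f+\nabla f\otimes\nabla f)$, the first part of
\eqref{E:L4} follows. For the second part,
$\int\omega\G^2|\nabla f|^2\lesssim\Lambda\int\omega\G|\nabla f|^2
\lesssim\Lambda\sqrt{J\D}$.

Equation \eqref{E:OMEGA} reads $\partial_\tau\omega=-\dv(\omega X)$ with
$X=A\nabla f+v-z$. Let $Q=2\Delta f+|\nabla f|^2$, and note that
$\omega\nabla Q=2\dv(\omega\nabla^2f)$. Then
\[
\frac{d\mathcal I}{d\tau}=-\int Q\,\partial_\tau\omega
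=-\int\omega X\cdot\nabla Q=2\int\omega\,\nabla^2f:\nabla X .
\]
Only the gradient of $X$ appears, and
\[
\nabla X=\nabla^2f+O\big(\Lambda^2|\nabla^2f|+\Lambda\G|\nabla f|+\G\big).
\]
By \eqref{E:L4} we have $\|\G\nabla f\|_\omega^2\lesssim J+\D$, so that
\[
\frac{d\mathcal I}{d\tau}\ge2J-C\Lambda J-C\sqrt{J\D}\ge J-C\D .
\]
We integrate from $\tau$ to $\tau_1$ and use
$\mathcal I(\tau_1)\lesssim\delta^2$ to obtain \eqref{E:FISHER}.
\end{proof}

\subsection{Main Energy Inequality}
\begin{proposition}\label{P:MAIN}
Under \eqref{E:APRIORI},
\begin{equation}\label{E:MAININEQ}
\frac{d}{d\tau}\int\big(\omega E+B\cdot q\big)+\frac\kappa4\D\le C\Lambda^2J,
\end{equation}
and consequently
\begin{equation}\label{E:AVERAGE}
\mathcal A\lesssim\epsilon^2+\delta\Lambda^2 .
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
\Xi=|\nabla^2\omega|+(\omega+|\nabla\omega|)\,\G,\qquad
\mathcal N=\Lambda\D+\Lambda\sqrt{J\D}+\int|\nabla\omega|\,\G^2 .
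\]
By \eqref{E:L4} and the Cauchy--Schwarz inequality,
\begin{equation}\label{E:N}
\Lambda\int\Xi\,\G\lesssim\mathcal N,\qquad
\int|\nabla\omega|\,\G^2\le\D^{1/2}\|\G\nabla f\|_\omega
\lesssim(\Lambda^2J)^{1/4}\D^{3/4}.
\end{equation}
By Young's inequality, any term of size $O(\mathcal N)$ is thus at most
$\frac\kappa4\D+C\Lambda^2J$ when $\delta_0$ is small. In view of
\eqref{E:COERCIVE}, \eqref{E:MAININEQ} will follow once we show that
\begin{equation}\label{E:GOAL}
\frac{d}{d\tau}\int\big(\omega E+B\cdot q\big)+\int\omega\mathcal H=O(\mathcal N).
\end{equation}

From \eqref{E:LEIBNIZ}, \eqref{E:ZERO} and \eqref{E:Q}, using
$|\Phi|\lesssim\G^2$ and $|B|\lesssim|\nabla\omega|+\Lambda\omega$,
\begin{align*}
\frac{d}{d\tau}\int\omega E+\int\omega\mathcal H
&=\int E\,\Dd\omega+\int(\nabla\omega-z\omega)\cdot q+O(\mathcal N),\\
\frac{d}{d\tau}\int B\cdot q
&=\int\phi\,\dv B+\int(\Dd B-B)\cdot q+O(\mathcal N).
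\end{align*}
We add these, and use $\dv B=-\Dd\omega$ and
$\nabla\omega-z\omega-B=z(z\cdot\nabla\omega)$. The left side of \eqref{E:GOAL}
then equals $Z_1+Z_2+O(\mathcal N)$, where
\[
Z_1=\int(E-\phi)\,\Dd\omega,\qquad
Z_2=\int\big(\Dd B+z(z\cdot\nabla\omega)\big)\cdot q .
\]
For both terms we write \eqref{E:OMEGA} as
\begin{equation}\label{E:SPLIT}
\Dd\omega=z\cdot\nabla\omega+\psi,\qquad
\psi:=\omega\dv z-\dv(A\nabla\omega),\qquad |\psi|\lesssim\Xi .
\end{equation}

\underline{The term $Z_1$.} By \eqref{E:POINTWISE}, \eqref{E:SPLIT} and
\eqref{E:N},
\[
|Z_1|\lesssim\int\big(\Lambda|\nabla\omega|+\Xi\big)\G^2
\lesssim\int|\nabla\omega|\,\G^2+\Lambda\int\Xi\,\G\lesssim\mathcal N .
\]

\underline{The term $Z_2$.} By \eqref{E:LEIBNIZ},
\[
\Dd B=(\Dt A)\nabla\omega+A\,\Dd\nabla\omega-\omega\,\Dt z-z\,\Dd\omega .
\]
The first and third terms are $O(\Xi)$. By \eqref{E:SPLIT} the fourth is
$-z(z\cdot\nabla\omega)+O(\Xi)$. Its leading part cancels the other term in
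$Z_2$, and this is the reason for the choice of $A$. For the second term,
\[
\Dd\nabla\omega=\nabla\Dd\omega-M^T\nabla\omega-\omega\dv M
=\nabla\psi+O(\Xi),
\]
because $|\nabla(z\cdot\nabla\omega)|\lesssim|\nabla^2\omega|+\G|\nabla\omega|$.
Altogether
\[
\Dd B+z(z\cdot\nabla\omega)=A\nabla\psi+O(\Xi).
\]
Since $|q|+|\dv(Aq)|\lesssim\Lambda\G$ by \eqref{E:POINTWISE}, one integration
by parts gives
\[
|Z_2|\lesssim\int|\psi|\,|\dv(Aq)|+\int\Xi\,|q|
\lesssim\Lambda\int\Xi\,\G\lesssim\mathcal N .
\]
This proves \eqref{E:GOAL}, and hence \eqref{E:MAININEQ}.

We now integrate \eqref{E:MAININEQ} over $[0,\tau_1]$. Since $\omega$ is a
probability density, $\int\omega E\lesssim\epsilon^2$ at $\tau=0$, wherever its
mass lies at that time. At all times, by \eqref{E:FISHER},
\[
\Big|\int B\cdot q\Big|\lesssim\Lambda^2\int\big(|\nabla\omega|+\Lambda\omega\big)
\le\Lambda^2\big(\mathcal I^{1/2}+\Lambda\big)
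\lesssim\Lambda^2\big(\delta+\overline\D^{1/2}\big).
\]
Using \eqref{E:FISHER} once more for $\int J\,d\tau$, we find
\[
\int W_\delta(y-y_0)|U(\tau_1,y)|^2\,dy+\overline\D
\lesssim\epsilon^2+\Lambda^2\big(\delta+\overline\D^{1/2}\big)
+\Lambda^2\big(\delta^2+\overline\D\big).
\]
The terms with $\overline\D$ are absorbed on the left, at the cost of
$C\Lambda^4\le C\delta\Lambda^2$. The point $y_0$ is arbitrary, and the same
argument applies with $\tau_1$ replaced by any earlier time. This gives
\eqref{E:AVERAGE}.
\end{proof}

\section{Proof of the Main Theorem}\label{S:PROOF}
\begin{proof}[Proof of Theorem \ref{T:SMALL}]
By Propositions \ref{P:HIGH} and \ref{P:MAIN} there is $C_1=C_1(d)$ such that
\eqref{E:APRIORI} implies
\[
\Lambda(\tau_1)^2\le C_1\big(\delta^{-2N}\epsilon^2+\delta\,\Lambda(\tau_1)^2\big),
\qquad \epsilon=\SN(0).
\]
Fix $\delta=\min\{\delta_0,1/(2C_1)\}$. Then \eqref{E:APRIORI} implies
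$\Lambda(\tau_1)\le C_2\epsilon$, where $C_2=\sqrt{2C_1}\,\delta^{-N}$. Choose
$\epsilon_0$ so small that $C_2\epsilon_0\le\frac12\delta^{2N}$, and that
$\epsilon\le\epsilon_0$ implies $\Lambda(0)\le\frac12\delta^{2N}$. As $\Lambda$
is continuous, $\Lambda\le C_2\epsilon$ on all of $[0,T^*)$. By Theorem
\ref{T:LWP}, $T^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:MAIN}]
We show that the solution is small at some later time. Constants may now depend
on $d$, $\mu$ and the norm of the data in the statement, but not on
$c\in(0,1]$. By \eqref{E:FRAME},
\[
z(0,y)=c\,(\nabla\log\rho_0)(cy),\qquad M(0,y)=(\nabla u_0)(cy)-I,
\]
and therefore
\begin{equation}\label{E:DATA}
\|z(0)\|_{W^{N,\infty}}+\|\nabla M(0)\|_{W^{N-1,\infty}}\le Cc .
\end{equation}

Let $G$ be a value of $\nabla u_0$. The solution of
$\bar M'+\bar M+\bar M^2=0$, $\bar M(0)=G-I$, is
\[
\bar M(\tau)=(I+tG)^{-1}(G-I),\qquad t=e^\tau-1 .
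\]
By \eqref{E:H2} and the bound on $G$, every eigenvalue of $I+tG$ has modulus at
least $(1+t)/C$. Cramer's rule gives $|(I+tG)^{-1}|\le C/(1+t)$, and hence
$|\bar M(\tau)|\le C_0e^{-\tau}$.

Let $T\ge1$, to be fixed below, and suppose that $\Lambda(\tau_1)\le C_0+1$ for
some $\tau_1\le T$. For a particle path $Y$ and $W=W_1(y-Y(\tau))$ put
\[
P=\|z\|_W^2+\sum_{j=1}^N\|\nabla^jU\|_W^2 .
\]
By \eqref{E:ZM} we have $|\Dt z|\le C(|z|+|\nabla M|)$. Together with
\eqref{E:W} and \eqref{E:CRUDE} for $i=1$, this gives $P'\le CP$. By
\eqref{E:DATA}, $P\le C_Tc^2$ on $[0,\tau_1]$. Since $Y$ is arbitrary,
\begin{equation}\label{E:PHASE1}
\sup_{y_0}\Big(\|z\|_{H^N(B_1(y_0))}+\|\nabla M\|_{H^{N-1}(B_1(y_0))}\Big)
\le C_Tc .
\end{equation}
In particular
$\|z\|_{W^{m,\infty}}+\|\nabla M\|_{W^{m-1,\infty}}\le C_Tc$. Along each particle
path $|\Dt M+M+M^2|=|\nabla z|\le C_Tc$, so Gronwall's inequality gives
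$|M-\bar M|\le C_Tc$, where $\bar M$ has the same initial value. Thus
$\Lambda(\tau_1)\le C_0+C_Tc$.

If $C_Tc\le\frac12$, continuity and Theorem \ref{T:LWP} show that the solution
exists on $[0,T]$ and obeys these bounds there. Hence
\[
\SN(T)\le Ce^{-T}+C_Tc .
\]
We choose first $T$ and then $c_0$ so that the right side is at most
$\epsilon_0$. As \eqref{E:DAMPED} is autonomous, Theorem \ref{T:SMALL} applies
from time $T$ on. The solution is global and $U$ is bounded, which by
\eqref{E:BACK} is \eqref{E:GLOBAL}. Uniqueness is part of Theorem \ref{T:LWP}.
\end{proof}

\section{Convergence to the Gaussian}\label{S:ASYMPT}
\begin{proof}[Proof of Theorem \ref{T:ASYMPT}]
Let $\varrho=e^h/\int e^{h(0)}$. This is a probability density with
$\Dd\varrho=0$ and $\nabla\varrho=z\varrho$. It is transported by a Lipschitz
flow, so its second moment is finite at all times. This justifies the
computations below, since $h$ and $v$ grow at most linearly. We work on
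$\tau\ge T$, with $T$ as in Section \ref{S:PROOF}, where $U$ is small. Constants
may depend on the solution. Fix $0<p<1$.

\underline{Decay of the dissipation.} We now use $\varrho$ as the weight. Since
$\varrho(\dv q+z\cdot q)=\dv(\varrho q)$ and
$|\nabla\varrho\cdot\Phi|\lesssim|z|\varrho\,\G^2$, integrating \eqref{E:ZERO}
gives, for small $\epsilon_0$,
\[
F'+\frac\kappa4\|\G\|_\varrho^2\le0,\qquad F:=\int\varrho E .
\]
We have $\int\varrho|z|^2=-\int\varrho\dv z\lesssim\|\G\|_\varrho$, and $\G$ is
bounded, so $F\lesssim\|\G\|_\varrho$. Hence $F'\le-F^2/C$ and $F\le C/\tau$. It
follows that $\int_\tau^\infty\|\G\|_\varrho^2\,d\tau'\le C/\tau$, and summing
over dyadic intervals gives $\int_T^\infty\tau^p\|\G\|_\varrho^2\,d\tau<\infty$.

Let $w=v+z$. By \eqref{E:DAMPED}, $\Dt w+w=\Dt z=O(\G)$. Thus
$\frac{d}{d\tau}\|w\|_\varrho^2+\|w\|_\varrho^2\lesssim\|\G\|_\varrho^2$, and
\begin{equation}\label{E:DARCY}
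\int_T^\infty\tau^p\|w\|_\varrho^2\,d\tau<\infty .
\end{equation}

\underline{Relative entropy.} Let
$\Gamma=(4\pi\tau)^{-d/2}e^{-|y|^2/(4\tau)}$, $\zeta=\nabla\log\Gamma$ and
$H=\int\varrho\log(\varrho/\Gamma)$. We have $\Dt\log\varrho=-\dv v$ and
$\partial_\tau\log\Gamma=\dv\zeta+|\zeta|^2$. Integrating by parts,
\[
H'=\int\varrho\,(v+\zeta)\cdot(z-\zeta)
=-\|z-\zeta\|_\varrho^2+\int\varrho\,w\cdot(z-\zeta)
\le-p\|z-\zeta\|_\varrho^2+\frac{\|w\|_\varrho^2}{4(1-p)} .
\]
The logarithmic Sobolev inequality \cite{Gross} for the Gaussian of variance
$2\tau$ states that $H\le\tau\|z-\zeta\|_\varrho^2$. Therefore
$(\tau^pH)'\le C\tau^p\|w\|_\varrho^2$, and $H\le C\tau^{-p}$ by
\eqref{E:DARCY}. Pinsker's inequality $\|\varrho-\Gamma\|_{L^1}^2\le2H$ gives
$\|\varrho-\Gamma\|_{L^1}\le C\tau^{-p/2}$. Undoing \eqref{E:FRAME} proves the
theorem with $\nu=p/2$.
\end{proof}

\section{Instability of the Affine Motion}\label{S:UNSTABLE}
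\begin{proof}[Proof of Theorem \ref{T:UNSTABLE}]
Rescaling time and velocity, we may assume $c=1$. In this section we use the
frame of \eqref{E:DYSON}:
\[
y=\frac xa,\qquad \sigma=\int_0^t\frac{dt'}{a},\qquad
u=\bar u+v,\qquad \rho=\bar\rho\,e^g .
\]
Then $\dot a=\dot a(0)+\sigma$, the variable $\sigma$ ranges over $[0,\infty)$,
and
\[
\partial_\sigma g+v\cdot\nabla g+\dv v=y\cdot v,\qquad
\partial_\sigma v+v\cdot\nabla v+\nabla g=-\dot a\,v .
\]
This system has planar solutions, which depend only on $(\sigma,y_1)$ and have
$v=v_1e_1$. For them, $r=v_1+g$ and $s=v_1-g$, as functions of $\sigma$ and
$\xi=y_1-\dot a$, satisfy
\begin{equation}\label{E:RS}
\partial_\sigma r+v_1\partial_\xi r=\xi v_1,\qquad
\partial_\sigma s+(v_1-2)\partial_\xi s=-(\xi+2\dot a)v_1,\qquad
v_1=\frac{r+s}2 .
\end{equation}

Choose $\xi_0>0$ corresponding to a point of $\mathcal I$ at $t=0$, and
$\chi\in C_c^\infty((-2,0))$ with $0\le\chi\le1$ and $\chi(-1)=1$. For small
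$L>0$ let $\eta=L^{k+1}$ and
\[
r(0,\xi)=\eta\,\chi\big((\xi-\xi_0)/L\big),\qquad s(0,\xi)=0 .
\]
These data have the form in the statement, with $\|f\|_{C^k}=O(L)$. Implied
constants may depend on $\xi_0$, $k$, $\chi$ and $a$, but not on $L$.

Suppose there is a global $C^1$ solution. By the uniqueness statement in
Appendix \ref{A:LWP}, it agrees with the smooth planar solution as long as the
latter exists. The planar solution has bounded support in $\xi$ on bounded time
intervals, so its $C^1$ norm stays bounded and it is global as well. It vanishes
for $\xi\ge\xi_0$ by finite speed of propagation. In particular $\xi=\xi_0$ is a
characteristic of the $r$ equation. The characteristic $\xi_*(\sigma)$ of the
same family which starts at $\xi_0-L$ must then satisfy $\xi_*<\xi_0$ for all
time.

Put $b(\sigma)=\eta\,e^{\xi_0\sigma/2}$ and define $\sigma_*$ by
$b(\sigma_*)=\sqrt L$, so that $\sigma_*=O(|\log L|)$. We claim that in the layer
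$\{\xi_*(\sigma)\le\xi\le\xi_0,\ 0\le\sigma\le\sigma_*\}$
\begin{equation}\label{E:LAYER}
|r|\le2b,\qquad |s|\le\sqrt L\,b,\qquad \xi_*\ge\xi_0-2L .
\end{equation}
These bounds hold strictly at $\sigma=0$. Assume them up to some time, so that
$|v_1|\le2b\le1$ in the layer. An $s$-characteristic, followed into the past from
a point of the layer, stays in it until it meets $\xi=\xi_0$ or $\sigma=0$. This
takes time at most $2L$, and $s=0$ there. Hence $|s|=O(L|\log L|\,b)$. An
$r$-characteristic through a point of the layer stays in the layer, and along it
\[
\frac{d}{d\sigma}\frac rb=\frac{(\xi-\xi_0)r+\xi s}{2b}=O(\sqrt L).
\]
So $r/b$ changes by at most $\frac14$ if $L$ is small. Thus
$|r|\le\frac54b$ in the layer, and on $\xi_*$ we have $r\ge\frac34b$ and
$\xi_*'=v_1\ge\frac14b>0$. All three bounds in \eqref{E:LAYER} are improved, and
the claim follows by continuity. But then
\[
\xi_*(\sigma_*)\ge\xi_0-L+\frac14\int_0^{\sigma_*}b\,d\sigma
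=\xi_0-L+\frac{\sqrt L-\eta}{2\xi_0}>\xi_0
\]
for small $L$, a contradiction.
\end{proof}

\appendix
\section{Weighted Embeddings}
\begin{lemma}\label{L:EMBED}
Let $0<\delta\le1$, $W=W_\delta(\cdot-y_0)$ and $f\in C_b^\infty$. With constants
independent of $\delta$ and $y_0$:
\begin{enumerate}
\item[(i)] $\delta^{-2j}\|\nabla^jf\|_W^2\le
\eta\,\delta^{-2N}\|\nabla^Nf\|_W^2+C_\eta\|f\|_W^2$ for $0\le j<N$ and $\eta>0$;
\item[(ii)] $\delta^{-j}|\nabla^jf(y_0)|\lesssim
\|f\|_W+\delta^{1-N}\|\nabla^{N-1}f\|_W$ for $0\le j\le m$;
\item[(iii)] $\|f\|_W\lesssim\sup_y\|f\|_{L^2(B_1(y))}$, and if $\delta=1$ then
$\|f\|_{L^2(B_1(y_0))}\lesssim\|f\|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight varies by a bounded factor on each unit ball, so
\[
\|f\|_W^2\approx\int W(y)\,\|f\|_{L^2(B_1(y))}^2\,dy .
\]
This gives the first part of (iii), and the second part is clear. For (i) and
(ii) we rescale to $\delta=1$. Then (i) is the usual interpolation inequality on
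$B_1(y)$, integrated against $W(y)$. Part (ii) is the embedding
$H^{N-1}(B_1)\subset C^m(\overline{B_1})$, together with
$\|f\|_{H^{N-1}(B_1)}\lesssim\|f\|_{L^2(B_1)}+\|\nabla^{N-1}f\|_{L^2(B_1)}$.
\end{proof}

\section{Local Well-Posedness}\label{A:LWP}
We use two standard facts about quasilinear symmetric hyperbolic systems with
smooth coefficients \cite{Kato,Majda}. First, $C_c^\infty$ data launch a solution
which lies in every $H^k$, and it can be continued as long as its $W^{1,\infty}$
norm is bounded. Second, two $C^1$ solutions with the same data agree in every
compact backward cone whose lateral boundary moves inward at least as fast as the
characteristic speeds of one of them. For our systems these speeds are at most
$|v|+1$. So a solution with $|v|\le C\jap{y}$ on bounded time intervals is
unique among all $C^1$ solutions.

\begin{proof}[Proof of Theorem \ref{T:LWP}]
Only existence and continuation remain. By \eqref{E:CRUDE} with $i=0$ and Lemma
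\ref{L:EMBED}(iii), a regular solution satisfies
\begin{equation}\label{E:GRONWALL}
\mathcal S^k(\tau)\le C_k\,\mathcal S^k(0)\exp\Big(C_k\int_0^\tau
\big(1+\|U\|_{W^{\lfloor k/2\rfloor,\infty}}\big)\,d\tau'\Big).
\end{equation}
For $k=N$ the norm in the exponent is $O(\SN)$, so $\SN$ stays bounded for a
time $T_0>0$ which depends only on an upper bound for $\SN(0)$. For $k>N$ it is
at most $C_k\mathcal S^{k-1}$, so by induction every $\mathcal S^k$ is bounded on
$[0,T_0]$.

Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near the origin, and take the data
$\chi(y/R)(h,v)(0,y)$. Since
$|(h,v)(0,y)|\le|(h,v)(0,0)|+C|y|\,\|U(0)\|_{L^\infty}$, their gradients are
bounded in each $W^{k,\infty}$ uniformly in $R\ge1$. For large $R$ their norm
$\SN$ is at most $C\SN(0)+1$. By \eqref{E:DAMPED}, a bound on $U$ bounds $(h,v)$
along particle paths. Hence the corresponding solutions exist on a common
interval $[0,T_0]$, where $T_0$ depends only on an upper bound for $\SN(0)$, with
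uniform bounds on all spatial derivatives of $U$. They are locally bounded
uniformly in $R$, because $|\partial_\tau(h,v)|\le C(1+|v|)$. By the
Arzel\`a--Ascoli theorem a subsequence converges locally, with all derivatives,
to a regular solution with the given data.

If $T^*<\infty$ and $\Lambda$ is bounded on $[0,T^*)$, then so is $\SN$ by
\eqref{E:GRONWALL}. Restarting the construction at a time close to $T^*$ extends
the solution beyond $T^*$, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ASY} L. Abbrescia, J. Speck, D. Yu, Two global stability theorems for
small-data 3D compressible Euler solutions: unique maximal globally hyperbolic
developments with gradient-blowup \& smooth global existence in the entire
spacetime, arXiv:2609.08158.

\bibitem{CCH} R. Carles, K. Carrapatoso, M. Hillairet, Rigidity results in
generalized isothermal fluids, \emph{Ann. H. Lebesgue} 1 (2018), 47--85.

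\bibitem{CG} J.-F. Coulombel, T. Goudon, The strong relaxation limit of the
multidimensional isothermal Euler equations, \emph{Trans. Amer. Math. Soc.} 359
(2007), 637--648.

\bibitem{DHL} M. M. Disconzi, Z. Hu, C. Luo, On a class of global solutions to
3D free-boundary relativistic Euler equations with a physical vacuum boundary,
arXiv:2601.15010.

\bibitem{Dyson} F. J. Dyson, Dynamics of a spinning gas cloud, \emph{J. Math.
Mech.} 18 (1968), 91--101.

\bibitem{Evans} L. C. Evans, Adjoint and compensated compactness methods for
Hamilton--Jacobi PDE, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 1053--1088.

\bibitem{Friedman} A. Friedman, \emph{Partial Differential Equations of
Parabolic Type}, Prentice-Hall, 1964.

\bibitem{Grassin} M. Grassin, Global smooth solutions to Euler equations for a
perfect gas, \emph{Indiana Univ. Math. J.} 47 (1998), 1397--1432.

\bibitem{Gross} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J.
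Math.} 97 (1975), 1061--1083.

\bibitem{HJ} M. Had\v zi\'c, J. Jang, Expanding large global solutions of the
equations of compressible fluid mechanics, \emph{Invent. Math.} 214 (2018),
1205--1266.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic
systems, \emph{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.

\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear
hyperbolic partial differential equations, \emph{J. Math. Phys.} 5 (1964),
611--613.

\bibitem{LV} P.-L. Lions, C. Villani, R\'egularit\'e optimale de racines
carr\'ees, \emph{C. R. Acad. Sci. Paris} 321 (1995), 1537--1541.

\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of
Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{McKean} H. P. McKean, Speed of approach to equilibrium for Kac's
caricature of a Maxwellian gas, \emph{Arch. Ration. Mech. Anal.} 21 (1966),
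343--367.

\bibitem{Ovs} L. V. Ovsyannikov, A new solution of the equations of
hydrodynamics, \emph{Dokl. Akad. Nauk SSSR} 111 (1956), 47--49.

\bibitem{PHJ} S. Parmeshwar, M. Had\v zi\'c, J. Jang, Global expanding solutions
of compressible Euler equations with small initial densities, \emph{Quart. Appl.
Math.} 79 (2021).

\bibitem{Peng} Y.-J. Peng, Global large smooth solutions for isothermal Euler
equations with damping and small parameter, \emph{J. Funct. Anal.} 287 (2024).

\bibitem{Rickard} C. Rickard, The vacuum boundary problem for the spherically
symmetric compressible Euler equations with positive density and unbounded
entropy, \emph{J. Math. Phys.} 62 (2021).

\bibitem{RickardDyson} C. Rickard, Global solutions to the compressible Euler
equations with heat transport by convection around Dyson's isothermal affine
solutions, \emph{Arch. Ration. Mech. Anal.} 241 (2021).

\bibitem{RHJ} C. Rickard, M. Had\v zi\'c, J. Jang, Global existence of the
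nonisentropic compressible Euler equations with vacuum boundary surrounding a
variable entropy state, \emph{Nonlinearity} 34 (2021), 33--91.

\bibitem{Serre} D. Serre, Solutions classiques globales des \'equations d'Euler
pour un fluide parfait compressible, \emph{Ann. Inst. Fourier} 47 (1997),
139--153.

\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann equation,
\emph{Hokkaido Math. J.} 14 (1985), 249--275.

\bibitem{SS} S. Shkoller, T. C. Sideris, Global existence of near-affine
solutions to the compressible Euler equations, \emph{Arch. Ration. Mech. Anal.}
234 (2019), 115--180.

\bibitem{Sid85} T. C. Sideris, Formation of singularities in three-dimensional
compressible fluids, \emph{Comm. Math. Phys.} 101 (1985), 475--485.

\bibitem{Sid17} T. C. Sideris, Global existence and asymptotic behavior of
affine motion of 3D ideal fluids surrounded by vacuum, \emph{Arch. Ration. Mech.
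Anal.} 225 (2017), 141--176.

\bibitem{STW} T. C. Sideris, B. Thomases, D. Wang, Long time behavior of
solutions to the 3D compressible Euler equations with damping, \emph{Comm.
Partial Differential Equations} 28 (2003), 795--816.

\end{thebibliography}
\end{document}
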